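\documentclass[11pt,a4paper]{article}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Coloring and Clique Cover on Max Point-Tolerance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{max point-tolerance (MPT)} graph every vertex is an interval with a distinguished point, and two vertices are adjacent when each interval contains the point of the other. Catanzaro et al.\ proved that coloring these graphs is NP-complete when the number of colors is part of the input. They left open the complexity of $k$-coloring for fixed $k$ and of clique cover. We prove that $k$-coloring is NP-complete on MPT graphs for every fixed $k\ge4$. This range is optimal unless all of NP has quasi-polynomial algorithms, since we decide 3-colorability in time $n^{O(\log^2 n)}$ from the graph alone. We also prove that clique cover is NP-complete and W[1]-hard on MPT graphs, with nearly tight running time bounds under the Exponential Time Hypothesis. Finally, we raise the lower bound on the worst ratio between the clique cover number and the independence number from $3/2$ to $8/5$.
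\end{abstract}

\section{Introduction}

Coloring and clique cover are easy on interval graphs, and it is natural to ask which generalizations keep them easy. We consider the generalization studied by Catanzaro, Chaplick, Felsner, Halld\'orsson, Halld\'orsson, Hixon, and Stacho~\cite{MPT}. An \emph{MPT representation} of a graph assigns to each vertex $v$ a triple $(s_v,p_v,e_v)$ of reals with $s_v\le p_v\le e_v$. Distinct vertices $u,v$ must be adjacent exactly when $p_u\in[s_v,e_v]$ and $p_v\in[s_u,e_u]$. Graphs with such a representation are called \emph{max point-tolerance (MPT)} graphs, or hook graphs.

Maximum cliques and maximum independent sets can be found in polynomial time from a representation (see~\cite{MPT}). Less is known about the two corresponding partition problems. Computing the chromatic number was shown to be NP-hard in~\cite{MPT} by a reduction from circular-arc graphs. That reduction says nothing about a fixed number of colors, because circular-arc coloring is then polynomial~\cite{GJMP}. For clique cover, \cite{MPT} gives a 2-approximation and the inequality $\gamma\le2\alpha$, where $\gamma$ is the clique cover number and $\alpha$ is the independence number. The complexity of $k$-coloring for fixed $k$ and of unweighted clique cover are both posed there as open problems.

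\medskip
\textbf{Our Contributions:}
In Section~\ref{sec:col} we strengthen the coloring theorem of~\cite{MPT} to every fixed $k\ge4$ (Theorem~\ref{thm:col}). We then give a quasi-polynomial algorithm for $k=3$ which needs no representation (Theorem~\ref{thm:three}). Thus NP-hardness begins exactly at four colors, unless all of NP can be solved in quasi-polynomial time.

In Section~\ref{sec:cc} we show that deciding whether $\gamma(G)\le k$ is NP-complete on MPT graphs, and W[1]-hard with parameter $k$ (Theorem~\ref{thm:cc}). Under the Exponential Time Hypothesis (ETH), it cannot be done in time $2^{o(n)}$ or in time $f(k)n^{o(k/\log k)}$. We also construct MPT graphs in which $\gamma/\alpha\ge 8/5-o(1)$ (Proposition~\ref{pro:gap}).

\medskip
\textbf{Related Work:}
Rusu~\cite{Rusu} proved that recognizing MPT graphs is NP-complete, so it matters whether a representation is supplied. All our hardness results hold when it is.

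For circle graphs, $k$-coloring is NP-complete for $k\ge4$~\cite{Unger}. This does not transfer to MPT graphs, which do not even contain all permutation graphs~\cite{MPT}. Ajaykrishnan, Ganian, Lokshtanov, and Surianarayanan~\cite{AGLS} gave a quasi-polynomial algorithm for 3-coloring circle graphs, and we borrow their halving procedure. A polynomial algorithm for circle graphs has since been announced~\cite{Circle}.

Clique cover on MPT graphs amounts to piercing axis-parallel rectangles which touch a diagonal line from one side. For such families, Correa, Feuilloley, P\'erez-Lantero, and Soto~\cite{CFPS} showed that the supremum of $\gamma/\alpha$ lies between $3/2$ and $2$. Piercing is NP-hard when the rectangles may lie on both sides of the line~\cite{MuP}, and it is polynomial for axis-parallel segments anchored on one side~\cite{MiP}. To our knowledge, the case of rectangles on one side was unresolved.

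\medskip
\textbf{Preliminaries:}
Graphs are finite and simple, $n$ is the number of vertices, and $N(v)$ is the open neighborhood of $v$. We say that $u$ \emph{reaches} $v$ if $p_v\in[s_u,e_u]$. Two vertices are adjacent exactly when they reach each other. A representation can therefore be specified by ordering the vertices and naming, for each vertex, the leftmost and the rightmost vertex that it reaches. We call these its \emph{left end} and \emph{right end}. Sorting the vertices of any representation by their points gives an \emph{MPT-order}~\cite{MPT}, that is,
\begin{equation}\label{eq:order}
u<v<w<x\ \text{ and }\ uw,vx\in E\quad\Longrightarrow\quad vw\in E .
\end{equation}

\section{Coloring}\label{sec:col}

By~\eqref{eq:order}, any two crossing edges force a third edge, and a reduction must tolerate these extra edges. We divide the vertex order into zones. Within a zone, the vertices that reach far to the left and those that reach far to the right will be confined to disjoint pairs of colors, so the extra edges do no harm. Consecutive zones communicate through a single shared color.

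\subsection{Layered Networks}

\begin{definition}
A \emph{layered network} consists of \emph{nodes} arranged in layers $1,\dots,m$ from bottom to top, and \emph{wires} joining nodes of consecutive layers. Each layer is ordered from left to right, and no two wires cross. Each node is a \emph{switch} or a \emph{gate}. A gate has at most two wires in one direction (up or down) and at most one in the other.

An \emph{allocation} gives each wire to at most one of its two ends. It is \emph{valid} if every gate receives a wire, and every switch receives all its upward wires or all its downward wires.
\end{definition}

\begin{lemma}\label{lem:net}
It is NP-hard to decide whether a layered network has a valid allocation.
\end{lemma}
\begin{proof}
De Berg and Khosravi~\cite{dBK} proved that satisfiability is NP-complete for the following instances. Each clause has at most three literals, all positive or all negative. A crossing-free drawing is given in which the variables are segments of the $x$-axis, the positive clauses are horizontal segments above it, and the negative clauses are horizontal segments below it. Vertical \emph{legs} join each clause to its variables.

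Make each variable a switch and each clause with at most two legs a gate. Split each clause with three legs into two gates. The first takes the two leftmost legs. The second lies slightly farther from the axis, takes the third leg, and is joined to the first by a short vertical segment. Every horizontal line containing a node becomes a layer. Wherever such a line crosses the interior of a vertical segment, we subdivide that segment by a switch. The result is a layered network of polynomial size.

Consider a valid allocation. Every subdividing switch receives at least one of its two wires. Hence the two ends of a vertical segment cannot both receive their wire on that segment. In particular, for each clause, one of its gates receives a wire of a leg, and the variable of that leg does not receive its wire on the leg. Declare a variable true if it receives all its downward wires. A variable that misses an upward wire is true, and one that misses a downward wire is false. So every clause is satisfied.

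Conversely, take a satisfying assignment. Give each wire on a leg of a true variable to its upper end, and each wire on a leg of a false variable to its lower end. At least one gate of every clause now has a wire. In a split clause, direct all wires of the short segment towards the other gate. This allocation is valid.
\end{proof}

\subsection{Four or More Colors}

\begin{theorem}\label{thm:col}
For every fixed $k\ge4$, it is NP-complete to decide whether an MPT graph is $k$-colorable, even when a representation is given.
\end{theorem}
\begin{proof}
Membership in NP is clear. We first treat $k=4$. Given a layered network, we construct an MPT graph $G$ whose vertices appear in the order
\[
T^-,\quad a_0,g_0,b_0,\quad Z_1,\quad a_1,g_1,b_1,\quad Z_2,\quad\dots,\quad Z_m,\quad a_m,g_m,b_m,\quad T^+ .
\]
The sets $T^-$ and $T^+$ have three vertices each. The vertices of $T^-$ reach everything except $T^+$, and those of $T^+$ reach everything except $T^-$. Among the remaining vertices, a \emph{1-pin} is one that reaches all of $T^-$, and a \emph{2-pin} is one that reaches all of $T^+$. Only pins will reach these two triangles from outside.

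Each $a_t$ is a 1-pin with right end $g_t$, and each $b_t$ is a 2-pin with left end $g_t$. The ends of $g_t$ are $g_{t-1}$ and $g_{t+1}$, except that $g_0$ has left end $a_0$ and $g_m$ has right end $b_m$.

The \emph{zone} $Z_t$ is a sequence of \emph{gadgets}, one for each node of layer $t$. A gadget has one \emph{port} for each wire of its node, and the two ports of a wire are \emph{mates}. The tables below list the vertices of a gadget of $Z_t$ in order. The ports named $o$ belong to upward wires and those named $i$ belong to downward wires. The gadget of a switch is
\[
\begin{array}{l|ccccccc}
\text{vertex}&o_1,o_2,\dots&q&r&x&r'&q'&i_1,i_2,\dots\\\hline
\text{left end}&\text{itself}&T^-&g_{t-1}&\text{first of gadget}&x&r'&\text{its mate}\\
\text{right end}&\text{its mate}&r&x&\text{last of gadget}&g_t&T^+&\text{itself}
\end{array}
\]
Here $q$ is a 1-pin and $q'$ is a 2-pin. The gadget of a gate with at most one downward wire is
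\[
\begin{array}{l|ccccccc}
\text{vertex}&o_1&y&o_2&q&r&x&i\\\hline
\text{left end}&\text{itself}&o_1&\text{itself}&T^-&g_{t-1}&y&\text{its mate}\\
\text{right end}&\text{its mate}&g_t&\text{its mate}&r&x&i&\text{itself}
\end{array}
\]
If the gate has fewer than three wires, an unused port $o_j$ is made a 2-pin and an unused port $i$ is made a 1-pin. A gate with two downward wires uses the mirror image of this gadget. That is, we exchange left and right, up and down, $T^-$ and $T^+$, and $g_{t-1}$ and $g_t$.

For odd $t$, the gadgets of $Z_t$ follow the left-to-right order of layer $t$, and for even $t$ they follow the reverse order. (This is the familiar two-stack layout of a leveled planar graph~\cite{HLR}.) Within a gadget, the upward wires are assigned to their ports in the same direction, and so are the downward wires. As no wires cross, the wires between layers $t$ and $t+1$ have their ports in opposite orders in $Z_t$ and $Z_{t+1}$. This completes the construction.

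We call $x$ the \emph{center} of its gadget. It reaches nothing outside the gadget. Every other vertex of a gadget reaches outside it in exactly one direction. If such a vertex is not a pin, we call it \emph{forward} when this direction is right and \emph{backward} when it is left. Put $c_t=3$ for even $t$ and $c_t=4$ for odd $t$. An assignment of colors $1,2,3,4$, proper or not, is \emph{tidy} if:
\begin{itemize}
\item $T^-$ has colors $2,3,4$ and $T^+$ has colors $1,3,4$;
\item all 1-pins have color 1, all 2-pins have color 2, and $g_t$ has color $c_{t+1}$;
\item the forward vertices of $Z_t$ have colors in $\{2,c_t\}$, and its backward vertices have colors in $\{1,c_{t-1}\}$.
\end{itemize}

\noindent\textbf{Claim 1:} Every proper 4-coloring of $G$ is tidy after renaming the colors.

All 1-pins have the color missing from $T^-$, and all 2-pins have the color missing from $T^+$. These colors differ because $b_0a_1$ is an edge, and we name them 1 and 2. Each $g_t$ is adjacent to $a_t$ and $b_t$, so the path $g_0,\dots,g_m$ alternates between the other two colors. We name them so that $g_t$ has color $c_{t+1}$. Finally, a forward vertex of $Z_t$ is adjacent to $a_t$ and $g_t$, and a backward vertex is adjacent to $b_{t-1}$ and $g_{t-1}$. This proves the claim.

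\medskip
\noindent\textbf{Claim 2:} In a tidy assignment, every monochromatic edge lies within a gadget or joins two mates.

Let $uv$ be a monochromatic edge with $u<v$ which is not within a gadget. Neither end is a center. Neither end is in $T^-$ or $T^+$, whose outside neighbors are the 1-pins and the 2-pins respectively. If the color were 1, then $u$ would be a 1-pin or a backward vertex. To its right, such a vertex reaches only vertices of its own gadget, or only $g_t$ if $u=a_t$. So the color is not 1, and by symmetry it is not 2.

Apart from pins, the neighbors of $g_t$ are $g_{t\pm1}$, the forward vertices of $Z_t$, and the backward vertices of $Z_{t+1}$. None of these has color $c_{t+1}$. Thus $u$ is a forward vertex of some $Z_t$, its color is $c_t$, and $v$ is a backward vertex of $Z_t$ or $Z_{t+1}$. The color rules out $v\in Z_t$. So $u$ and $v$ are ports, with mates $u^*$ and $v^*$. They reach each other, which means $v\le u^*$ and $v^*\le u$. Since the ports occur in opposite orders, $v\le u^*$ gives $v^*\ge u$. Hence $v^*=u$, as claimed.

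\medskip
Call a port \emph{active} if its color is 3 or 4. Mates are adjacent, and in a tidy assignment they have the same color exactly when both are active.

\medskip
\noindent\textbf{Claim 3:} In a proper tidy coloring, each gate has an active port, and each switch has all its upward ports active or all its downward ports active. Conversely, a gate gadget has a proper tidy coloring in which any one prescribed port with a wire is the only active port. A switch gadget has one in which exactly the ports of a prescribed direction are active.

Within a gadget of $Z_t$, forward vertices and 2-pins use $\{2,c_t\}$, while backward vertices and 1-pins use the disjoint set $\{1,c_{t-1}\}$. We may ignore all edges between these two groups.

In a switch, the remaining edges are $qr$, $r'q'$, and the edges from $x$ to $r$, $r'$ and every port. Hence $r$ has color $c_{t-1}$, $r'$ has color $c_t$, and $x$ has color 1 or 2. Color 1 is available for $x$ exactly when all downward ports are active. Color 2 is available exactly when all upward ports are active.

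In a gate (by symmetry, an unreflected one), the remaining edges are $o_1y$, $qr$, and the edges from $x$ to $y,o_2,r,i$. So $r$ has color $c_{t-1}$, and $y$ has the color of $\{2,c_t\}$ not used on $o_1$. If no port is active, then $y,o_2,r,i$ have the colors $c_t,2,c_{t-1},1$, and $x$ cannot be colored. If the only active port is $o_1$, $o_2$, or $i$, then $x$ can take the color $c_t$, $2$, or $1$ respectively. This proves the claim.

\medskip
Suppose $G$ has a proper 4-coloring, which we may assume is tidy. Give a wire to an end whenever its port there is active. No wire goes to both ends, and unused ports are never active. So the allocation is valid by Claim~3.

Conversely, take a valid allocation. Withdraw wires until each gate holds exactly one, and each switch holds exactly the wires of one direction. By Claim~3, there is a tidy assignment which is proper on each gadget and in which a port is active exactly when its node holds its wire. By Claim~2, it is a proper coloring of $G$. The case $k=4$ now follows from Lemma~\ref{lem:net}.

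Finally, let $k>4$. Represent $G$ with distinct points and with all coordinates in $\{1,\dots,n\}$. Decrease every $s_v$ by $1/2$, which does not change $G$. Add a set $K$ of four copies of $(0,0,n)$. For each $v\in V(G)$, add a set $K_v$ of $k-4$ copies of $(0,p_v-1/2,p_v)$. Then $K\cup K_v$ and $K_v\cup\{v\}$ are cliques, so in a $k$-coloring every $v$ has one of the four colors of $K$. Conversely, there are no edges between $K$ and $G$, or between distinct sets $K_u$ and $K_v$. A 4-coloring of $G$ therefore extends by using $1,\dots,4$ on $K$ and $5,\dots,k$ on each $K_v$. The new MPT graph is thus $k$-colorable if and only if $G$ is 4-colorable.
\end{proof}

\subsection{Three Colors}

We now show that Theorem~\ref{thm:col} is unlikely to extend to $k=3$. The halving argument below is adapted from~\cite{AGLS}. What we add is a family of sets which can be listed without knowing a representation.

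For a nonempty vertex set $S$, let $N^*(S)=\bigcap_{v\in S}N(v)$. A set is \emph{basic} if it is a singleton or equals $N^*(S)$ for some $S$ with $1\le|S|\le7$. There are $O(n^7)$ basic sets.

\begin{lemma}\label{lem:sep}
Let $G$ be a properly 3-colored MPT graph with $n\ge8$. There are at most $4\lceil\log_2n\rceil+4$ monochromatic basic sets whose deletion leaves components with at most $7n/8$ vertices each.
\end{lemma}
\begin{proof}
Fix a representation and its MPT-order. We first show that $N^*(S)$ is basic for every nonempty $S$. Let $S_0\subseteq S$ consist of at most four vertices attaining the largest $s_v$, the smallest $e_v$, and the two extreme values of $p_v$ in $S$. Every $w\in N^*(S_0)$ reaches all of $S$ and is reached by all of $S$. Hence $K=N^*(S_0)\setminus N^*(S)$ is a clique contained in $S$. So $|K|\le3$ and $N^*(S)=N^*(S_0\cup K)$.

Next, let $A<B<C<D$ be vertex sets. We claim that deleting at most one monochromatic basic set removes all $A$--$C$ edges or all $B$--$D$ edges. Let $B'$ consist of the vertices of $B$ with a neighbor in $D$, and $C'$ of the vertices of $C$ with a neighbor in $A$. We may assume that both are nonempty. By~\eqref{eq:order}, the set $C''=N^*(B')$ contains $C'$. Also, $B''=N^*(C'')$ contains $B'$. The basic sets $B''$ and $C''$ are completely joined, so they share no color. One of them is therefore monochromatic, which proves the claim.

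Now close the order into a cycle. The claim holds for four disjoint arcs $A,B,C,D$ in cyclic order if we allow two basic sets. Indeed, if an arc wraps around, say $A=A_1\cup A_2$ with $A_1<B<C<D<A_2$, we apply it to $A_1,B,C,D$ and to $B,C,D,A_2$.

Partition the cycle into consecutive arcs $U,S,W,T$, each with at least $\lfloor n/4\rfloor$ vertices. After deleting at most two sets and possibly renaming the arcs, no $U$--$W$ edge remains. (Deleted vertices stay in their arcs as placeholders.) While $|S|\ge2$, split $S$ as evenly as possible into an arc $S_1$ next to $U$ and an arc $S_2$ next to $W$. Deleting at most two more sets removes all $U$--$S_2$ edges or all $S_1$--$W$ edges. Move $S_2$ into $W$ in the first case, and $S_1$ into $U$ in the second. There is still no $U$--$W$ edge. After at most $\lceil\log_2n\rceil$ steps, $S$ is a singleton. Treat $T$ in the same way and delete both singletons. Each component now avoids $U$ or $W$, so it has at most $n-\lfloor n/4\rfloor\le7n/8$ vertices.
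\end{proof}

\begin{theorem}\label{thm:three}
List 3-coloring can be solved in time $n^{O(\log^2n)}$ on MPT graphs, without a representation.
\end{theorem}
\begin{proof}
Use brute force if $n<8$. Otherwise try all $n^{O(\log n)}$ ways of choosing at most $4\lceil\log_2n\rceil+4$ basic sets and a color for each. Keep a choice if it defines a proper partial list coloring and the uncolored components have at most $7n/8$ vertices each. Remove the color of each colored vertex from the lists of its neighbors, and solve each component recursively. Accept if all components are colorable for some choice.

Induced subgraphs of MPT graphs are MPT, so correctness follows from Lemma~\ref{lem:sep}. The recursion has depth $O(\log n)$, and each call makes $n^{O(\log n)}$ further calls.
\end{proof}

\section{Clique Cover}\label{sec:cc}

We treat clique cover as a problem of choosing intervals. An interval $[x,y]$ \emph{serves} a vertex $v$ if
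\[
s_v\le x\le p_v\le y\le e_v .
\]
The vertices served by one interval form a clique. Conversely, the smallest interval containing the points of a clique serves all its vertices.

\begin{observation}\label{obs:serve}
The clique cover number of an MPT graph is the least number of intervals which together serve all its vertices.
\end{observation}

In particular, given a representation, we can decide whether $\gamma(G)\le k$ in time $n^{O(k)}$. Time $2^{O(n)}$ suffices on any graph, by dynamic programming over vertex subsets. We will see that neither bound can be improved by much.

\subsection{Hardness}

Our reduction first forces every chosen interval to have its endpoints near two prescribed positions. The displacements of the endpoints then encode the values of variables.

Fix an integer $q\ge1$, and call the multiples of $4q+4$ \emph{positions}. A \emph{link} $\ell$ is a pair of positions $\lambda(\ell)<\rho(\ell)$. A \emph{realization} of $\ell$ is an interval
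\[
[\,\lambda(\ell)+\xi(\ell),\ \rho(\ell)+\eta(\ell)\,]
\]
with real \emph{offsets} $\xi(\ell),\eta(\ell)\in[-q,q]$. The \emph{anchors} of a link $(\lambda,\rho)$ are the two vertices $(\lambda-q,\lambda+q,\rho+q)$ and $(\lambda-q,\rho-q,\rho+q)$. Note that the links in the next lemma may cross arbitrarily.

\begin{lemma}\label{lem:anchor}
Let $(\lambda_j,\rho_j)$, $1\le j\le k$, be links such that the $\lambda_j$ are distinct and the $\rho_j$ are distinct. A family of at most $k$ intervals serves all their anchors if and only if it consists of one realization of each link.
\end{lemma}
\begin{proof}
A realization serves both anchors of its link. Conversely, an interval $[x_j,y_j]$ serving the first anchor of link $j$ has $|x_j-\lambda_j|\le q$ and $y_j\le\rho_j+q$. These $k$ intervals are distinct, so they make up the family. For each $j$, the second anchor requires some right endpoint within distance $q$ of $\rho_j$. Hence there is a permutation $\pi$ with $|y_j-\rho_{\pi(j)}|\le q$ for all $j$. Then $\rho_{\pi(j)}\le\rho_j+2q$, and the spacing of positions gives $\rho_{\pi(j)}\le\rho_j$. Summing over $j$ shows that $\pi$ is the identity.
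\end{proof}

An instance of \emph{binary CSP} has $m$ constraints, each listing the allowed pairs of values for two variables. We assume that each variable occurs in some constraint, and we use three known facts.
\begin{enumerate}
\item[(a)] With domain size 3, binary CSP contains graph 3-coloring. So it is NP-hard, and under ETH it has no $2^{o(m)}$ algorithm~\cite{IPZ}.
\item[(b)] Since it contains the clique problem, it is W[1]-hard with parameter $m$~\cite{DF}.
\item[(c)] Since it contains partitioned subgraph isomorphism, under ETH it has no $f(m)L^{o(m/\log m)}$ algorithm for any computable $f$, where $L$ is the input size~\cite{Marx}.
\end{enumerate}

\begin{theorem}\label{thm:cc}
Given an MPT representation of a graph $G$ and an integer $k$, deciding whether $\gamma(G)\le k$ is NP-complete, and it is W[1]-hard with parameter $k$. Under ETH, it cannot be done in time $2^{o(n)}$, or in time $f(k)n^{o(k/\log k)}$ for any computable $f$.
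\end{theorem}
\begin{proof}
Membership in NP is clear. Take a binary CSP with $m$ constraints and domain $\{1,\dots,d\}$, and put $q=d^2$ and $D=\{-q,\dots,q\}$. We construct an equivalent instance with $k=O(m)$ and $n=O(mq^3)$ in polynomial time. All assertions then follow from (a)--(c).

We first make the constraints monotone. All variables now range over $D$. A relation $R\subseteq D^3$ is \emph{increasing} if it is closed under increasing a coordinate, and \emph{decreasing} relations are defined similarly. Suppose a constraint on $z,z'$ allows the pairs $(a_j,b_j)$ for $1\le j\le r$. Introduce new variables $u,\bar u$ and replace the constraint by
\[
(u,\bar u,z)\in\{(j,-j,a_j):1\le j\le r\},\qquad
(u,\bar u,z')\in\{(j,-j,b_j):1\le j\le r\}.
\]
Each of these relations is an antichain, so it is the intersection of its upward and downward closures. We obtain an equivalent system of $4m$ ternary constraints, each increasing or decreasing.

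We now define the links. A variable $z$ has two links $f_z^-,f_z^+$ which share the position $\mu_z=\rho(f_z^-)=\lambda(f_z^+)$. No other position is used twice. A constraint on $(z_1,z_2,z_3)$ has three \emph{occurrence} links $w_1,w_2,w_3$ and two further links $h_1,h_3$. Let $k$ be the total number of links.

Each variable and each constraint receives a block of consecutive positions. The blocks of the decreasing constraints come first, then those of the variables, and then those of the increasing constraints. The block of an increasing constraint is, in order,
\[
\lambda(h_1),\ \lambda(h_3),\ \rho(w_1),\ \rho(h_1),\ \rho(w_2),\ \rho(h_3),\ \rho(w_3).
\]
The block of a variable $z$ begins with $\lambda(f_z^-)$ and ends with $\rho(f_z^+)$. Between $\mu_z$ and $\rho(f_z^+)$ we place $\lambda(w)$ for each occurrence $w$ of $z$ in an increasing constraint. We order these positions so that the links are nested: one that starts earlier ends later. A decreasing constraint $R$ is treated as the increasing constraint $-R$ with the line reflected. Thus its occurrence links of $z$ end between $\lambda(f_z^-)$ and $\mu_z$. Reflection exchanges $f_z^+$ with $f_z^-$, $\lambda$ with $\rho$, and $\xi$ with $-\eta$.

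The vertices of $G$ are the anchors of all links and the following \emph{tests}. Beside each test we give the condition under which a family of realizations, one for each link, serves it.
\[
\begin{array}{cll}
&\text{test}&\text{served if and only if}\\\hline
\mathrm{T1}&(\lambda(f_z^-)-q,\ \mu_z+a-\tfrac12,\ \rho(f_z^+)+q)&\eta(f_z^-)\ge a-\tfrac12\ \text{ or }\ \xi(f_z^+)\le a-\tfrac12\\[2pt]
\mathrm{T2}&(\mu_z+a+1,\ \lambda(w)+a,\ \rho(w)+q)&\xi(f_z^+)\ge a+1\ \text{ or }\ \xi(w)\le a\\[2pt]
\mathrm{T3}&(\lambda(w_1)+a+1,\ \rho(w_1)-q,\ \rho(h_1)+a)&\xi(w_1)\ge a+1\ \text{ or }\ \eta(h_1)\le a\\[2pt]
\mathrm{T4}&(\lambda(w_3)+a+1,\ \rho(h_3)-a,\ \rho(w_3)+q)&\xi(w_3)\ge a+1\ \text{ or }\ {-\eta(h_3)}\le a\\[2pt]
\mathrm{T5}&(\lambda(w_2)+a_2+1,\ \rho(h_1)+a_1+1,\ \rho(h_3)-a_3-1)&\eta(h_1)\ge a_1+1\ \text{ or }\ \xi(w_2)\ge a_2+1\\
&&\quad\text{or }\ {-\eta(h_3)}\ge a_3+1
\end{array}
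\]
In T1--T4, $a$ ranges over $D$. We include T1 for every variable $z$, and T2 for every occurrence $w$ of $z$ in an increasing constraint. For every increasing constraint $R$ we include T3 and T4, and we include T5 for all $(a_1,a_2,a_3)\in D^3\setminus R$. Decreasing constraints receive the reflections of T2--T5. Clearly $k=O(m)$ and $n=O(mq^3)$.

Let us verify the right-hand column. Every endpoint and every test coordinate is within $q+1$ of its position. So numbers attached to different positions are ordered as those positions are.
\begin{itemize}
\item A link serving T1 has both positions in the block of $z$, so it is $f_z^-$ or $f_z^+$.
\item A link serving T2 starts at a position in $[\mu_z,\lambda(w)]$ and ends no later than the position $\rho(w)$. By nesting, it is $f_z^+$ or $w$.
\item An interval serving a test $(s,p,e)$ has its right endpoint in $[p,e]$. This leaves $w_1,h_1$ for T3, leaves $h_3,w_3$ for T4, and leaves $h_1,w_2,h_3$ for T5.
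\end{itemize}
For each of these candidates, three of the four inequalities $s\le x\le p\le y\le e$ hold automatically, and the fourth is the one in the table.

It remains to show that $\gamma(G)\le k$ if and only if the system has a solution.

\smallskip
\noindent$(\Longrightarrow)$ By Observation~\ref{obs:serve} and Lemma~\ref{lem:anchor}, some family of realizations serves all tests. Put $z^+=\lfloor\xi(f_z^+)\rfloor$ and $z^-=\lceil\eta(f_z^-)\rceil$; both lie in $D$. Consider an increasing constraint $R$ on $(z_1,z_2,z_3)$. Test T2 with $a=z_j^+$ gives $\xi(w_j)\le z_j^+$. Then T3 with $a=z_1^+$ gives $\eta(h_1)\le z_1^+$, and T4 with $a=z_3^+$ gives $-\eta(h_3)\le z_3^+$. If $(z_1^+,z_2^+,z_3^+)$ were not in $R$, its test T5 would not be served. So the values $z^+$ satisfy all increasing constraints. By reflection, the values $z^-$ satisfy all decreasing constraints. Finally, T1 with $a=z^+$ gives $\eta(f_z^-)\ge z^+-\frac12$, and hence $z^+\le z^-$. The values $z^+$ therefore satisfy the decreasing constraints too.

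\smallskip
\noindent$(\Longleftarrow)$ Take a solution, and identify each variable with its value. Set $\xi(f_z^+)=\eta(f_z^-)=z$. For each increasing constraint set $\xi(w_j)=z_j$, $\eta(h_1)=z_1$, and $\eta(h_3)=-z_3$. For decreasing constraints make the reflected choices for the values $-z_j$. Set all other offsets to 0. These $k$ intervals serve the anchors and, by the table, T1--T4. If a test T5 were not served, then $z_j\le a_j$ for all $j$. This is impossible, since $R$ is increasing and $(a_1,a_2,a_3)\notin R$. The reflected tests are served by symmetry.
\end{proof}

The interval $[x,y]$ serves $v$ exactly when the point $(x,y)$ lies in the rectangle $[s_v,p_v]\times[p_v,e_v]$. This rectangle lies above the line $y=x$ and has a corner on it. Also, an approximation with ratio $1+1/(k+1)$ decides whether $\gamma(G)\le k$. We obtain the following.

\begin{corollary}
Theorem~\ref{thm:cc} also holds for piercing, with $k$ points, axis-parallel rectangles which all touch a diagonal line from the same side. Unless $\mathrm{FPT}=\mathrm{W[1]}$, neither minimization problem has a $(1+\varepsilon)$-approximation running in time $f(1/\varepsilon)n^{O(1)}$ with $f$ computable.
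\end{corollary}

\subsection{Clique Covers and Independent Sets}

The 5-cycle is an MPT graph with $\gamma/\alpha=3/2$, and this is the lower bound given in~\cite{CFPS}. The next construction shows that it is not the worst case.

\begin{proposition}\label{pro:gap}
For every $m\ge1$ there is an MPT graph with $\alpha\le m+1$ and $\gamma\ge8m/5$.
\end{proposition}
\begin{proof}
For $1\le i\le m$, define the three \emph{left} vertices
\[
a_i=(-4i-3,\,-4i-1,\,4i+2),\quad b_i=(-4i-6,\,-4i-2,\,4i+1),\quad c_i=(-4i-3,\,-4i-3,\,4m+3).
\]
Their images $a_i',b_i',c_i'$ under $(s,p,e)\mapsto(-e,-p,-s)$ are the \emph{right} vertices. These six vertices form \emph{cell} $i$.

The edges among the left vertices are those of the triangles $a_ib_ic_i$ and $b_ia_{i+1}b_{i+1}$, and likewise on the right. The edges between the two sides are:
\begin{itemize}
\item $a_ia_i'$, $a_ib_i'$, and $b_ia_i'$ for all $i$;
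\item $c_ic_j'$ for all $i,j$;
\item $c_ia_j'$, $c_ib_j'$, $c_i'a_j$, and $c_i'b_j$ for all $i<j$.
\end{itemize}

An independent set has at most one vertex from each side of a cell. Call a cell \emph{full} if it contributes two vertices. If the set contains $c_i$, then it contains no $c_j'$ and no right vertex of a later cell. The symmetric statement holds for $c_i'$. Hence, if cell $i$ is full and is not the last full cell, it contributes $b_i$ and $b_i'$. Cell $i+1$ could then contribute only one of $c_{i+1},c_{i+1}'$, and either would make cell $i$ the last full cell. So every full cell except the last is followed by a cell contributing nothing. Thus $\alpha\le m+1$.

Give weight 2 to each $a_i$ and $a_i'$, and weight 1 to all other vertices. The total weight is $8m$, so it suffices to show that every clique has weight at most 5. A clique has weight at most 4 on each side. If on some side it has no vertex of type $a$ or $b$, then it has weight at most 1 on that side, and we are done. Otherwise all its vertices of types $a$ and $b$ lie in a single cell $i$. It contains no $c_j$, since adjacency on the left would need $j=i$ and adjacency to the right would need $j<i$. Similarly, it contains no $c_j'$. As $b_i$ and $b_i'$ are not adjacent, its weight is again at most 5.
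\end{proof}

\section{Concluding Remarks}

We have located the NP-hardness threshold for $k$-coloring MPT graphs and determined the complexity of clique cover. Some questions are not settled by these results. Our algorithm for 3-coloring without a representation is only quasi-polynomial, and we have not been able to make it polynomial. We have not improved the approximation ratio 2 for clique cover. Our reduction excludes an efficient approximation scheme, but not an arbitrary polynomial-time approximation scheme. Finally, we have placed the supremum of $\gamma/\alpha$ in $[8/5,2]$ without determining it. We collect the results below.

\begin{theorem}
The following hold for max point-tolerance graphs.
\begin{itemize}
\item For every fixed $k\ge4$, $k$-coloring is NP-complete, even with a given representation.
\item List 3-coloring is solvable in time $n^{O(\log^2n)}$ without a representation.
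\item Covering by $k$ cliques is NP-complete and W[1]-hard with parameter $k$, even with a given representation. Under ETH it admits no $2^{o(n)}$ or $f(k)n^{o(k/\log k)}$ algorithm.
\item No constant smaller than $8/5$ can replace $2$ in the inequality $\gamma\le2\alpha$.
\end{itemize}
\end{theorem}

\end{document}
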